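\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dh}{\widehat{\mathbf D}}
\newcommand{\Rh}{\widehat R}
\newcommand{\nb}{\bar\nabla}
\newcommand{\e}{\mathbf e}
\newcommand{\Kz}{\mathring K}
\newcommand{\thm}[1]{\medskip\noindent\textbf{Theorem #1.}\ }
\newcommand{\prf}{\smallskip\noindent\textit{Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{General decoupling and integration of the canonical nonholonomic Einstein equations without Killing symmetries, and the Einstein metrics among their solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The anholonomic frame and connection deformation method, AFCDM, integrates the Einstein equations for the canonical d-connection when the vertical metric is diagonal and each dyadic shell has a Killing vector. Some special non-Killing extensions are also known. We remove both assumptions. For an arbitrary vertical metric, an arbitrary N-connection and a nowhere vanishing source depending on all coordinates, the field equations are equivalent to a Gauss curvature equation and one linear scalar equation for each horizontal direction. The N-connection is then recovered by differentiation.

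On Lorentzian shells we obtain all local solutions as an explicit convergent series. The general solution is given in closed form when the source is constant on the fibres, zero included, or constant along one null direction. For closed fibres and negative sources we prove global existence and uniqueness. The results apply shell by shell in every even dimension.

We also determine which of these solutions belong to general relativity. The zero-torsion prescription of the AFCDM gives only local products of two surfaces. Under two much weaker conditions, we prove that the solutions are exactly warped products and Kundt waves on them. A table in the Appendix summarizes the results.
\end{abstract}

\section{Introduction, earlier results and preliminaries}

Most exact solutions in general relativity, GR, and modified gravity theories, MGTs, are found by imposing enough symmetry to reduce the field equations to ordinary differential equations. The AFCDM, surveyed by Bubuianu, Seti, Singleton, Stavrinos, Vacaru and Veliev \cite{review}, takes another route. Spacetime is split into two horizontal (h) and two vertical (v) directions by a nonlinear connection, N-connection. The Levi-Civita, LC, connection $\nabla$ is replaced by the canonical distinguished connection, d-connection, $\Dh$, which preserves this splitting. One solves
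\begin{equation}
\Rh^{\alpha}{}_{\beta}=\mathrm{diag}\,[\Upsilon_h,\Upsilon_h,\Upsilon,\Upsilon]. \label{main}
\end{equation}
Higher dimensions and phase spaces are treated by adding two-dimensional shells.

\subsection{Off-diagonal ansatz with a Killing vector and its extensions}

The central result of \cite[\S3]{review} is the decoupling and integration of (\ref{main}) for
\begin{equation}
ds^2=g_i(x)(dx^i)^2+h_3(dy^3+w_kdx^k)^2+h_4(dy^4+n_kdx^k)^2, \label{killing}
\end{equation}
where $h_3,h_4,w_k,n_k$ and $\Upsilon$ depend only on $(x^k,y^3)$. Thus $\partial_4$ is a Killing vector. The 2026 papers \cite{v26,vv26} carry out their general decoupling for the same ansatz and its time dual.

The closest earlier work without Killing vectors is Vacaru's \cite{v09,v11}. There the v-metric of (\ref{killing}) is multiplied by a factor $\omega^2(x,y)$ that is constant along the horizontal directions. Alternatively, the coefficients are taken to be sums or products of functions of $(x,y^3)$ and of $(x,y^4)$. These are special ansatz. To our knowledge, neither a decoupling for arbitrary vertical data nor a description of all the solutions has been given.

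\subsection{Objectives and structure of the paper}

The one structural assumption we keep from these works is that the h-metric depends only on $x$. The scheme proved below is:

\medskip\noindent\textbf{Principles (decoupling without symmetries):}
\[
\left[\begin{array}{c}\text{v-metric with}\\ \text{Gauss curvature }\Upsilon\end{array}\right]\Rightarrow
\left[\begin{array}{c}\text{one linear scalar equation}\\ \text{for the curl }f_k\text{ of each }N_k\end{array}\right]\Rightarrow
\left[\begin{array}{c}N_k^a\text{ from }f_k\\ \text{by differentiation}\end{array}\right].
\]

The \textbf{first objective}, Obj1, is to compute the canonical Ricci d-tensor for arbitrary vertical data (section \ref{s2}) and to prove this decoupling (Theorem 1).

The \textbf{second objective}, Obj2, is to find all solutions of the decoupled system. We do this locally in Theorem 2, in closed form in Theorem 3, and globally on closed fibres in Theorem 4. These results are in section \ref{s3}.

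The \textbf{third objective}, Obj3, treated in section \ref{s4}, is to recover the Killing case and to exhibit solutions outside it. This also corrects one exponent in the known formulas.

The \textbf{fourth objective}, Obj4, is to decide which solutions satisfy the ordinary Einstein equations (section \ref{s5}, Theorem 5).

\subsection{Remarks on notations}

All objects are smooth, and statements are local unless the contrary is said. Indices $i,j,k$ are horizontal and $a,b,c$ are vertical. A \emph{fibre} is a surface $x=\mathrm{const}$. Subscripts $u,v$ on functions denote partial derivatives. Curvature conventions are those of \cite{review}, and our $\Upsilon$ is their ${}^v\Upsilon=-{}_2\widehat\Upsilon$.

\section{The geometry of a dyadic shell without symmetries}\label{s2}

\subsection{The d-metric and the canonical d-connection}

Let $k=1,\dots,m$ and consider
\begin{equation}
\mathbf g=g_{ij}(x)dx^idx^j+h_{ab}(x,y)\,\e^a\e^b,\qquad \e^a=dy^a+N^a_k(x,y)dx^k,\qquad \e_k=\partial_k-N^a_k\partial_a . \label{dm}
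\end{equation}
For a 4-d spacetime $m=2$. For shell number $s$ we have $m=2s-2$, and $x$ collects the coordinates of all the earlier shells.

The $2\times2$ metric $h$ is Lorentzian or positive definite, and $\sigma=\operatorname{sign}\det h$. On each fibre, $\nb$, $\kappa$ and $\epsilon_{ab}$ denote the LC-connection, the Gauss curvature and the area form of $h$. We have $\epsilon^{cb}\epsilon_{ab}=\sigma\delta^c_a$. Regard $N_k=N_k^a\partial_a$ as a vector field on the fibre, write $N_{kb}=h_{ba}N_k^a$, and put
\begin{equation}
K_{k\,ab}=\tfrac12(\mathcal L_{\e_k}h)_{ab}=\tfrac12\partial_kh_{ab}-\nb_{(a}N_{|k|b)},\qquad H_k=\tr K_k,\qquad [\e_i,\e_j]=\Omega^a_{ij}\partial_a . \label{K}
\end{equation}

The coefficient formulas of \cite[\S2.2]{review} then read as follows. On horizontal vectors, $\Dh$ is the pull-back of the connection of the base. This is the LC-connection of $g_{ij}$ when $m=2$, and the canonical connection of the earlier shells otherwise. On vertical vector fields $Y,Z$,
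\begin{equation}
\Dh_YZ=\nb_YZ,\qquad \Dh_{\e_k}Z=[\e_k,Z]+K_kZ . \label{D}
\end{equation}
The second formula says that $\widehat L^a_{bk}=\partial_bN^a_k+K_k{}^a{}_b$. The torsion coefficients contributed by the shell are $K_k$ and $\Omega$.

\subsection{Coefficients of the canonical Ricci d-tensor}

A pulled-back connection has pulled-back curvature. Hence $\Rh_{ij}$ is the Ricci tensor of the base, and $\Rh_{ia}=0$. The first formula of (\ref{D}) gives $\Rh_{ab}=\kappa h_{ab}$.

It remains to compute $\Rh_{bk}$, the trace of $Y\mapsto\widehat{\mathcal R}(Y,\e_k)\partial_b$. From (\ref{D}),
\[
\widehat{\mathcal R}(Y,\e_k)Z=(\nb_YK_k)Z-\big([\e_k,\nb_YZ]-\nb_{[\e_k,Y]}Z-\nb_Y[\e_k,Z]\big).
\]
The flow of $\e_k$ maps fibres to fibres and changes their metric at the rate $2K_k$. The bracket is the resulting variation of the Christoffel symbols, $\nb_cK^a{}_b+\nb_bK^a{}_c-\nb^aK_{bc}$, where we suppress $k$. Therefore
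\[
\widehat{\mathcal R}(\partial_c,\e_k)\partial_b=(\nb^aK_{bc}-\nb_bK^a{}_c)\partial_a .
\]
Taking the trace,
\begin{equation}
\Rh_{ab}=\kappa h_{ab},\qquad \Rh_{ia}=0,\qquad \Rh_{bk}=\nb^aK_{k\,ab}-\nb_bH_k . \label{ric}
\end{equation}
So the mixed equations are the Codazzi equations for the tensors $K_k$.

The variation of the Gauss curvature under $\delta h=2K$ is $\nb^a\nb^bK_{ab}-\nb^a\nb_a\tr K-\kappa\tr K$. This gives the identity
\begin{equation}
\e_k\kappa+\kappa H_k=\nb^b\Rh_{bk}. \label{bianchi}
\end{equation}

For $m=2$ the h-equation says that $g_{ij}$ has Gauss curvature $\Upsilon_h(x)$. If $g_{ij}=e^\psi\delta_{ij}$, this is $\partial_1^2\psi+\partial_2^2\psi=-2e^\psi\Upsilon_h$. (The Poisson form of this equation in \cite{review} omits the factor $e^\psi$.) It is independent of everything else. We call the remaining equations
\begin{equation}
\kappa=\Upsilon,\qquad \Rh_{bk}=0 \label{shell}
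\end{equation}
the \emph{shell equations}.

\section{Decoupling and integration of the shell equations}\label{s3}

\subsection{Decoupling property}

The mixed equations are $2m$ second order equations for the $N_k^a$. We show that they reduce to $m$ separate scalar equations with one and the same linear operator. Define
\[
J_{kb}=\tfrac12\nb^a(\partial_kh_{ab})-\tfrac12\nb_b(h^{ac}\partial_kh_{ac}),
\]
which depends only on $h$.

\thm{1} \emph{Let $\Upsilon(x,y)$ be nowhere zero. The pair $(h,N)$ solves (\ref{shell}) if and only if $h$ has Gauss curvature $\Upsilon$ and
\begin{equation}
N_{kb}=\Upsilon^{-1}\big(J_{kb}-\epsilon_{ab}\nb^af_k\big), \label{N}
\end{equation}
where the functions $f_k$ satisfy
\begin{equation}
\nb_a\big(\Upsilon^{-1}\nb^af_k\big)+2f_k=\sigma\,\epsilon^{ab}\,\nb_a\big(\Upsilon^{-1}J_{kb}\big). \label{scalar}
\end{equation}
For fixed $h$, the correspondence between $N_k$ and $f_k$ is one-to-one.}

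\prf Suppress $k$. For any $N$, define $f$ by
\begin{equation}
\nb_aN_b-\nb_bN_a=2f\epsilon_{ab},\qquad\text{equivalently}\qquad \epsilon^{ab}\nb_aN_b=2\sigma f . \label{curl}
\end{equation}
The Ricci identity on a surface gives $\nb^a\nb_bN_a-\nb_b\nb^aN_a=\kappa N_b$. Hence
\[
\nb^a\nb_{(a}N_{b)}-\nb_b\nb^aN_a=\tfrac12\nb^a(\nb_aN_b-\nb_bN_a)+\kappa N_b=\epsilon_{ab}\nb^af+\kappa N_b .
\]
By (\ref{K}) and (\ref{ric}),
\begin{equation}
\Rh_{bk}=J_{kb}-\epsilon_{ab}\nb^af_k-\kappa N_{kb}. \label{key}
\end{equation}
So (\ref{shell}) implies (\ref{N}). The curl of the right side of (\ref{N}) is
\[
\epsilon^{ab}\nb_a(\Upsilon^{-1}J_b)-\sigma\nb_a(\Upsilon^{-1}\nb^af).
\]
It equals $2\sigma f$ exactly when (\ref{scalar}) holds. This proves necessity.

Conversely, let $f$ solve (\ref{scalar}) and define $N$ by (\ref{N}). The same computation shows that (\ref{curl}) holds with this $f$. Then (\ref{key}) vanishes. Formulas (\ref{N}) and (\ref{curl}) are inverse to each other. \eop

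No compatibility conditions arise between different $k$, and no $x$-derivative of $f_k$ occurs in (\ref{scalar}).

\subsection{General solutions for Lorentzian shells}

Taking first integrals of the two null line fields, any Lorentzian v-metric can be written as $h=2e^{\phi(x,u,v)}du\,dv$. Then
\begin{equation}
\kappa=-e^{-\phi}\phi_{uv}. \label{gauss}
\end{equation}
The equation $\kappa=\Upsilon$ can be used in two ways. One may take $\phi$ as a free \textbf{generating function} and read off $\Upsilon$. Or one may prescribe $\Upsilon$ and the values of $\phi$ on $u=0$ and on $v=0$. Picard iteration then determines $\phi$ uniquely near $u=v=0$.

For $\phi_{uv}\ne0$ we set
\[
\phi_k=\partial_k\phi,\qquad \rho=|\Upsilon|^{-1/2},\qquad q=\phi_{uv}+\frac{\rho_{uv}}{\rho},\qquad j_k=\tfrac12(\rho_v\phi_{ku}-\rho_u\phi_{kv}),
\]
and we define $\mathcal I\chi=\int_0^u\!\int_0^vq\chi\,dv'du'$.

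\thm{2} \emph{Let $\phi_{uv}\neq0$ on a box $\{x\in U,\ |u|<u_0,\ |v|<v_0\}$, and let $\Upsilon=-e^{-\phi}\phi_{uv}$. The solutions of (\ref{shell}) on the whole box with v-metric $2e^\phi du\,dv$ are exactly
\begin{gather}
ds^2=g_{ij}dx^idx^j+2e^{\phi}\Big[du+\frac{(\frac12\phi_k+f_k)_v}{\phi_{uv}}dx^k\Big]\Big[dv+\frac{(\frac12\phi_k-f_k)_u}{\phi_{uv}}dx^k\Big], \label{gen}\\
f_k=\frac1\rho\sum_{n=0}^\infty\mathcal I^n\Big[\alpha_k(x,u)+\beta_k(x,v)+\int_0^u\!\!\int_0^vj_k\,dv'du'\Big]. \label{series}
\end{gather}
The \textbf{integration functions} $\alpha_k,\beta_k$ are arbitrary. They are unique if we require $\beta_k(x,0)=0$.}

\prf Here $\partial_kh=\phi_kh$, so $J_{kb}=-\frac12\partial_b\phi_k$. Take $\epsilon_{uv}=e^\phi$. Then (\ref{N}) becomes
\[
\Upsilon e^\phi N_k^v=(f_k-\tfrac12\phi_k)_u,\qquad \Upsilon e^\phi N_k^u=-(f_k+\tfrac12\phi_k)_v .
\]
Since $\Upsilon e^\phi=-\phi_{uv}$, this is (\ref{gen}).

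Put $\mu=-1/\Upsilon=\pm\rho^2$. Equation (\ref{scalar}) becomes
\[
\partial_u(\mu\,\partial_vf_k)+\partial_v(\mu\,\partial_uf_k)-2\mu\phi_{uv}f_k=\tfrac12(\mu_v\phi_{ku}-\mu_u\phi_{kv}).
\]
Substituting $\chi=\rho f_k$ and dividing by $\pm2\rho$ gives
\begin{equation}
\chi_{uv}=q\chi+j_k . \label{goursat}
\end{equation}

This is a classical Goursat problem. It is equivalent to $\chi=\chi^0+\mathcal I\chi$, where $\chi^0$ is the bracket in (\ref{series}) and $\alpha_k,\beta_k$ are fixed by the values of $\chi$ on $v=0$ and $u=0$. On a compact sub-box, an $x$-derivative of order $p$ of $\mathcal I^n\chi^0$ is bounded by
\[
C_p\,(n+1)^p\,\frac{(C_p|uv|)^n}{(n!)^2}.
\]
So the series converges together with all its $x$-derivatives, and it solves the integral equation. Smoothness in $u,v$ follows by induction from that equation. The difference $d$ of two solutions with the same data satisfies $d=\mathcal I^nd\to0$, which gives uniqueness. \eop

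For $m=2$ the free data are one function of four variables and four functions of three variables. For the ansatz (\ref{killing}), the generating data depend on three variables and the integration functions on two.

\subsection{Closed forms of the general solutions}

The series can be avoided for three classes of sources. The first contains the effective cosmological constants used throughout \cite{review}.

In parts (a) and (b) below we treat both signatures together. In the definite case $u$ is a complex coordinate and $v=\bar u$. In that case the $A_k$ are holomorphic in $u$, and $B_k=\overline{A_k}$. A prime on $A_k$ denotes $\partial_u$, and a prime on $B_k$ denotes $\partial_v$.

\thm{3} \emph{Up to a change of fibre coordinates $y\to y'(x,y)$, the general local solution of (\ref{shell}) is the following.}

\emph{(a) If $\Upsilon=\Lambda(x)\ne0$, then $h=2Q^{-2}du\,dv$ with $Q=1+\frac12\Lambda uv$, and
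\begin{equation}
\begin{aligned}
N_k^u&=A_k+\frac{Q^2}{\Lambda}B_k''-uQB_k'+\frac\Lambda2u^2B_k+\frac{\partial_k\Lambda}{2\Lambda}u,\\
N_k^v&=B_k+\frac{Q^2}{\Lambda}A_k''-vQA_k'+\frac\Lambda2v^2A_k+\frac{\partial_k\Lambda}{2\Lambda}v,
\end{aligned}\label{closed}
\end{equation}
with arbitrary $A_k(x,u)$ and $B_k(x,v)$. For these solutions
\begin{equation}
K_k=-\frac{\partial_k\Lambda}{2\Lambda}\,h-\frac1\Lambda\big(A_k'''du^2+B_k'''dv^2\big). \label{Kclosed}
\end{equation}}

\emph{(b) If $\Upsilon\equiv0$, then $h_{ab}$ is constant and $N_{kb}=\partial_bU_k(x,y)+c_k(x)\epsilon_{ab}y^a$, with arbitrary $U_k$ and $c_k$.}

\emph{(c) Let $h$ be Lorentzian and let $\Upsilon=\varepsilon\rho^{-2}$, $\varepsilon=\pm1$, be constant along one null direction of $h$. Then the solution is (\ref{gen}) with $e^\phi=\rho^2Q^{-2}$, $Q=1+\frac12\varepsilon uv$, and
\[
\rho f_k=A_k'+B_k'-\varepsilon\,(vA_k+uB_k)/Q ,
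\]
where $\rho(x,u)>0$, $A_k(x,u)$ and $B_k(x,v)$ are arbitrary.}

\prf Two surfaces with the same signature and the same constant curvature are locally isometric through their exponential maps. If we use a base point and a frame that depend smoothly on $x$, the isometry is smooth in $x$. This gives the forms of $h$ in (a) and (b).

(a) For $h=2e^\phi du\,dv$, formulas (\ref{K}) and (\ref{ric}) read
\begin{gather}
K_{k\,uu}=-e^\phi\partial_uN_k^v,\qquad H_k=\phi_k-e^{-\phi}\big[\partial_u(e^\phi N_k^u)+\partial_v(e^\phi N_k^v)\big],\notag\\
\Rh_{uk}=e^{-\phi}\partial_vK_{k\,uu}-\tfrac12\partial_uH_k , \label{cod}
\end{gather}
together with the formulas obtained by exchanging $u$ and $v$.

Insert (\ref{closed}), using $Q_u=\frac12\Lambda v$ and $\partial_v(v/Q)=Q^{-2}$. In $\partial_uN_k^v$ all terms cancel except $Q^2A_k'''/\Lambda$. In the divergence of $N_k$, the terms with $A_k$ are
\[
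(A_k'-\Lambda vA_k/Q)+(-A_k'+\Lambda vA_k/Q)=0,
\]
and the terms with $B_k$ cancel in the same way. The last terms of (\ref{closed}) have divergence $\partial_k\Lambda/\Lambda+\phi_k$, because $\phi_k=-uv\,\partial_k\Lambda/Q$. This proves (\ref{Kclosed}), and (\ref{cod}) then gives $\Rh_{bk}=0$.

Conversely, take any solution. By (\ref{bianchi}), $H_k=-\partial_k\Lambda/\Lambda$. By (\ref{cod}), $\partial_vK_{k\,uu}=\partial_uK_{k\,vv}=0$. So $K_k$ has the form (\ref{Kclosed}) for suitable $A_k,B_k$. By (\ref{K}), $N_k$ then differs from (\ref{closed}) by a Killing field of each fibre. The Killing algebra is spanned by
\[
\partial_u+\tfrac\Lambda2v^2\partial_v,\qquad \partial_v+\tfrac\Lambda2u^2\partial_u,\qquad u\partial_u-v\partial_v ,
\]
with the obvious reality condition in the definite case. These fields are produced in (\ref{closed}) by $A_k=1$, $B_k=1$ and $A_k=u$ respectively. The difference is therefore absorbed into $A_k$ and $B_k$.

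(b) Here $J=0$ and $\kappa=0$, so (\ref{key}) vanishes exactly when $f_k=c_k(x)$. By (\ref{curl}), this says that $N_{kb}-c_k\epsilon_{ab}y^a$ is a closed 1-form on each fibre.

(c) Choose null coordinates with $\rho=\rho(x,u)$. By (\ref{gauss}), $\rho^{-2}h$ has constant curvature $\varepsilon$. We bring it to the form $2Q^{-2}du\,dv$, keeping the labelling of the null directions. Then $j_k=0$ and $q=\phi^0_{uv}=-\varepsilon e^{\phi^0}$, where $\phi^0=-2\ln Q$.

Equation (\ref{goursat}) is now the linearized Liouville equation. Since $q_u=q\phi^0_u$, we have
\[
(A'+\phi^0_uA)_{uv}=(qA)_u=q\,(A'+\phi^0_uA),
\]
and similarly for $B$. So the stated $\rho f_k$ is a solution. For $A(0)=B(0)=0$, its values on the two axes are $A'(u)+B'(0)$ and $A'(0)+B'(v)$. These are arbitrary Goursat data, so by uniqueness there are no other solutions. \eop

\subsection{Definite shells and global solutions on closed fibres}

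When $h$ is positive definite, (\ref{scalar}) is elliptic. Every prescribed source occurs locally: take $h=(dy^3)^2+G^2(dy^4)^2$ and solve the linear equation $\partial_3^2G=-\Upsilon G$. On a sufficiently small disc the Dirichlet problem for (\ref{scalar}) is uniquely solvable. The solutions $N_k$ are therefore parameterized by the boundary values of $f_k$.

For compactified shells there is a global statement. We use the following theorem of Berger \cite{berger}, see also \cite{kw}. On a closed surface of negative Euler characteristic, each conformal class contains a metric whose Gauss curvature is a given negative smooth function. This metric is unique by the maximum principle.

\thm{4} \emph{Consider a fibre bundle whose fibres are closed oriented surfaces of genus at least two, and a smooth source $\Upsilon<0$ on its total space. For each smooth family of conformal structures on the fibres there is exactly one global solution $(h,N)$ of (\ref{shell}) with $h$ in these conformal classes.}

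\prf Choose a smooth family of representatives $h_0$, with curvature $\kappa_0$, and write $h=e^{2w}h_0$. The equation $\kappa=\Upsilon$ is $\Delta_0w=\kappa_0-\Upsilon e^{2w}$. It has a unique solution on each fibre. Its linearization $\Delta_0+2\Upsilon e^{2w}$ is invertible, so $w$ is smooth in $x$ by the implicit function theorem.

In a local trivialization of the bundle, the operator in (\ref{scalar}) is $-\nb_a|\Upsilon|^{-1}\nb^a+2$. It is self-adjoint and positive, hence invertible, with an inverse that is smooth in $x$. Theorem 1 gives exactly one $N$ over each trivializing open set. Equations (\ref{shell}) are tensorial, so by uniqueness these local N-connections agree on overlaps. \eop

For constant $\Upsilon$, the $K_k$ are real parts of holomorphic quadratic differentials. In that case $N$ is the harmonic horizontal lift known from Teichm\"uller theory, see \cite{wolpert,schumacher}. Theorem 4 extends that construction to variable curvature.

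\subsection{Higher dimensions and phase spaces}

The shell equations do not involve the metric or the connection of the base, and $m$ was arbitrary. By section \ref{s2}, adding a shell does not change the Ricci coefficients of the earlier shells.

Theorems 1--4 can therefore be applied in turn to $s=2,3,\dots$, with a source $\Upsilon_s$ depending on all coordinates of the first $s$ shells. This gives the general solution of the 8-d and 10-d systems of \cite{review}, with no Killing vector on any shell. If each $\Upsilon_s$ is nonzero and depends only on the earlier shells, every v-shell is given by (\ref{closed}).

In \cite[Part II]{review}, the parametric nonassociative flow equations are brought to the same form with prescribed effective sources. Our results apply to that reduced system, with the flow and deformation parameters as additional smooth parameters.

\section{Examples of off-diagonal solutions}\label{s4}

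\subsection{The Killing subclass}

For the ansatz (\ref{killing}), write ${}^*=\partial_3$. Suppose $h_4^*\neq0$, and let $\Psi=h_4^*/\sqrt{|h_3h_4|}$ as in \cite{review}. Formula (\ref{K}) gives
\[
K_k{}^3{}_3=\frac{\e_kh_3}{2h_3}-w_k^*,\qquad K_k{}^4{}_4=\frac{\e_kh_4}{2h_4},\qquad K_k{}^3{}_4=-\frac{h_4n_k^*}{2h_3}.
\]
Then (\ref{ric}) yields
\[
\Rh_{3k}=-\frac{h_4^*}{2h_4}\,\e_k\ln|\Psi|,\qquad
\Rh_{4k}=-\frac{1}{2\sqrt{|h_3h_4|}}\Big(\sqrt{|h_3h_4|}\,\frac{h_4}{h_3}\,n_k^*\Big)^* .
\]
The first equation reproduces the known solution $w_k=\partial_k\Psi/\Psi^*$. The second gives
\[
n_k={}_1n_k(x)+{}_2n_k(x)\int|h_3|^{1/2}|h_4|^{-3/2}dy^3 .
\]

In \cite[\S3.2]{review} the integrand has $h_3$ in place of $|h_3|^{1/2}$. Only the square root is invariant under reparameterizations of $y^3$. It is also what one obtains by adding the three partial terms of $\Rh_{4k}$ listed in \cite[\S3.1]{review}.

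\subsection{A polynomial N-connection with no vertical symmetry}

In (\ref{closed}), take $m=2$, a constant $\Lambda$, $A_1=u^3/6$, $B_2=v^3/6$ and $A_2=B_1=0$. Then
\[
N_1=\frac{u^3}{6}\partial_u+\Big(\frac u\Lambda+\frac{u^2v}{2}+\frac{\Lambda u^3v^2}{12}\Big)\partial_v ,
\]
and $N_2$ is obtained by exchanging $u$ and $v$. If $g_{ij}$ has curvature $\Lambda$, this metric solves $\Rh_{\alpha\beta}=\Lambda\mathbf g_{\alpha\beta}$.

A vertical vector field that preserves $h$ and $N$ also preserves $K_1=-du^2/\Lambda$ and $K_2=-dv^2/\Lambda$. Its components are thus constant on each fibre. Such a field is a Killing field of $2Q^{-2}du\,dv$ only if it vanishes. So no change of fibre coordinates brings the solution to the form (\ref{killing}).

Moreover, up to cubic terms in $u,v$,
\[
[\e_1,\e_2]=\Lambda^{-2}(u\partial_u-v\partial_v),\qquad [\e_1,[\e_1,\e_2]]=2\Lambda^{-3}u\,\partial_v .
\]
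The determinant of these two vertical fields is therefore a nonzero polynomial. Hence $\e_k\omega=0$ forces $\omega$ to be constant, and the solution is not a v-conformal transform of (\ref{killing}) either.

\section{Extracting solutions of general relativity}\label{s5}

In this section $m=2$.

\subsection{The zero-torsion conditions}

In \cite[\S3.5]{review}, solutions of GR are extracted by setting the torsion of $\Dh$ to zero. This means $K_k=0$ and $\Omega=0$.

If $\Omega=0$, the Frobenius theorem gives fibre coordinates with $\e_ky^a=0$, that is, $N=0$. Then $K_k=0$ reads $\partial_kh_{ab}=0$. So \emph{every zero-torsion solution is locally a product of two surfaces}, and in particular it can be diagonalized. This is an instance of a standard fact about adapted connections \cite{bf}. Generic off-diagonal solutions of GR therefore require a weaker condition.

\subsection{Distortion of the Ricci tensor}

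The metric (\ref{dm}) is a pseudo-Riemannian submersion. Write $\Omega^a_{ij}=\epsilon_{ij}W^a$, where $\epsilon_{ij}$ is the area form of the base, and let $\sigma_h=\operatorname{sign}\det g_{ij}$. We use O'Neill's formulas for the Ricci tensor of $\nabla$ (see \cite{oneill} and \cite[9.36]{besse}), which hold in any signature. In our notation they are
\begin{align}
R_{ij}&=\Rh_{ij}-\Dh_{(i}H_{j)}-\tr(K_iK_j)-\tfrac12\sigma_h W^aW_a\,g_{ij}, \label{hh}\\
R^a{}_b&=\Rh^a{}_b-(\Dh^kK_k+H^kK_k)^a{}_b+\tfrac12\sigma_hW^aW_b, \label{vv}\\
R_{ak}&=\Rh_{ak}+\tfrac12\big(\Dh^j\Omega_{ajk}+H^j\Omega_{ajk}+K^{j}{}_a{}^b\,\Omega_{bjk}\big). \label{hv}
\end{align}

\subsection{Classification of the GR configurations}

We consider two conditions on a solution of (\ref{main}) with $\Upsilon$ nowhere zero.

\begin{itemize}
\item[(E)] $\Upsilon=\Upsilon(x)$, and $R_{\alpha\beta}=\lambda\mathbf g_{\alpha\beta}$ for some constant $\lambda$, possibly zero. The sources $\Upsilon_h,\Upsilon$ are effective ones, and no relation to $\lambda$ is assumed.
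\item[(S)] $\Upsilon_h$ is nowhere zero, and $R_{\alpha\beta}=\Rh_{\alpha\beta}$. That is, both systems hold with the same source, and $\Upsilon$ may depend on all coordinates.
\end{itemize}

Condition (E) selects the Einstein metrics in the family (\ref{closed}). Condition (S) is what the zero-torsion prescription is meant to achieve. Neither condition assumes anything about the torsion.

\thm{5} \emph{Suppose (E) or (S) holds. Near each point of an open dense set there are fibre coordinates in which $N=0$ and $\mathbf g$ is either a warped product
\begin{equation}
g_{ij}dx^idx^j+r(x)^2\,h_0(y), \label{warp}
\end{equation}
or a wave on such a product,
\begin{equation}
g_{ij}dx^idx^j+r(x)^2\big[\,2du\,dv+\big(F_0(u,v)+b(x,u)\big)du^2\big],\qquad \Dh^k(r^2\partial_kb)=0 . \label{wave}
\end{equation}
The second form occurs only for Lorentzian fibres, and for it we put $h_0=2du\,dv+F_0du^2$. Under (E), $h_0$ has curvature $\pm1$ and the background (\ref{warp}) is Einstein. Under (S), $r=1$ and both $g_{ij}$ and $h_0$ have nonzero curvature. Conversely, all these metrics solve (\ref{main}) and satisfy the respective condition.}

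\prf Let $\Kz_k$ be the trace-free part of $K_k$.

\emph{Step 1: $H_k=2\partial_k\ln r$ for a function $r(x)$.} Under (E) this follows from (\ref{bianchi}), with $r=|\Upsilon|^{-1/2}$.

Under (S), the Einstein tensor of $\nabla$ is $-\Upsilon\,\mathrm{Id}+(\Upsilon-\Upsilon_h)P$, where $P$ is the vertical projector. We have $(\operatorname{div}P)(\e_k)=-\tr(P\nabla\e_k)=-H_k$. The contracted Bianchi identity thus gives
\[
\e_k\Upsilon+(\Upsilon-\Upsilon_h)H_k=0 .
\]
Subtracting this from (\ref{bianchi}) gives $\Upsilon_hH_k=0$. So $H_k=0$, and we take $r=1$.

\emph{Step 2: $\tr(\Kz_i\Kz_j)=0$.} Under (S), the trace of (\ref{vv}) gives $W^aW_a=0$. Then (\ref{hh}) gives the claim.

Under (E), the trace of (\ref{vv}) shows that $W^aW_a$ depends only on $x$. By (\ref{hh}), so does $\tr(\Kz_i\Kz_j)$. For constants $X^k$, put $A=X^kA_k$ and $B=X^kB_k$. Formula (\ref{Kclosed}) gives
\[
\tr(X^k\Kz_k)^2=2\Upsilon^{-2}Q^4A'''B''' .
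\]
If this were a nonzero constant on a piece of a fibre, taking logarithms would give $(\ln Q)_{uv}=0$. But $(\ln Q)_{uv}=\Upsilon/(2Q^2)\ne0$. So it vanishes for all $X$, and polarization gives the claim.

\emph{Step 3: the case $\Kz=0$.} Under either condition, $R^a{}_b$ is a multiple of $\delta^a_b$. The trace-free part of (\ref{vv}) is therefore
\begin{equation}
\Dh^k\Kz_k+H^k\Kz_k=\tfrac12\sigma_h\big(W\otimes W^\flat\big)^{\text{trace-free}} . \label{tf}
\end{equation}
On an open set where $\Kz_1=\Kz_2=0$, the endomorphism $W\otimes W^\flat$ has rank at most one and is a multiple of the identity. Hence $W=0$, and we can choose coordinates with $N=0$. Step 1 then gives $\partial_k(r^{-2}h)=0$, which is (\ref{warp}). For definite $h$, Step 2 forces this case everywhere.

\emph{Step 4: the case $\Kz\neq0$.} Now $h$ is Lorentzian. The form $\tr K^2$ on trace-free self-adjoint endomorphisms is a Lorentzian form on a plane. Its null elements are the multiples of $\ell\otimes\ell^\flat$ with $\ell$ a null vector. By Step 2, there is a single null line field, spanned by $\ell$, such that both $\Kz_k$ are multiples of $\ell\otimes\ell^\flat$.

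Since $\Dh$ is metric, it preserves this line field. The left side of (\ref{tf}) is thus a multiple of $\ell\otimes\ell^\flat$, which forces $W\parallel\ell$. By (\ref{D}), also $[\e_k,\ell]=\Dh_{\e_k}\ell-\frac12H_k\ell\parallel\ell$.

So $\e_1,\e_2,\ell$ span an integrable distribution. Let $u$ be a first integral of it. The fibre gradient of $u$ in the metric $r^{-2}h$ is parallel to $\ell$, and we choose $v$ so that this gradient is $\partial_v$. Then
\[
r^{-2}h=2du\,dv+F(x,u,v)du^2,\qquad N_k=a_k\partial_v,\qquad F_{vv}=2r^2\Upsilon\ne0 .
\]
By Step 1 and (\ref{K}),
\[
r^{-2}\Kz_k=\tfrac12\mathcal L_{\e_k}(r^{-2}h)=\big(\tfrac12\e_kF-\partial_ua_k\big)du^2-(\partial_va_k)\,du\,dv .
\]
This tensor is trace-free, so $\partial_va_k=0$.

The field $\partial_v$ is a null gradient with zero divergence. The equation $\Rh_{bk}=0$ therefore reduces to $\partial_v(\frac12\e_kF-\partial_ua_k)=0$, that is, to $\e_k(F_v)=0$. It follows that
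\[
0=[\e_1,\e_2]F_v=(\partial_2a_1-\partial_1a_2)F_{vv}.
\]
Hence $a_k=\partial_k\alpha(x,u)$, and the change $v\to v+\alpha$ makes $N=0$. In the new coordinates $\partial_kF_v=0$, so $F=F_0(u,v)+b(x,u)$.

\emph{Step 5: the remaining equations and the converse.} Take any metric of the form (\ref{wave}), with $b(x,u)$ arbitrary. Then
\[
W=0,\qquad H_k=2\partial_k\ln r,\qquad \Kz_k=\tfrac12(\partial_kb)\,E,\qquad E=\partial_v\otimes du .
\]
We have $E^2=0$ and $\Dh_{\e_k}E=\mathcal L_{\e_k}E+[K_k,E]=0$. As in Step 4, $\Rh_{bk}=0$, and $\kappa$ does not depend on $b$. So (\ref{main}) holds. It holds for (\ref{warp}) as well, since there $\Kz_k=0$ and $H_k$ is constant on the fibres.

By (\ref{hh})--(\ref{hv}), the Ricci endomorphism of $\nabla$ equals that of the background (\ref{warp}) plus
\[
-\tfrac12r^{-2}\,\Dh^k(r^2\partial_kb)\,E .
\]
The v-block of the background Ricci endomorphism is a multiple of the identity, whereas $E$ is trace-free. So $\mathbf g$ is Einstein if and only if the background is Einstein and $\Dh^k(r^2\partial_kb)=0$. For $r=1$ the background is a product, and its two Ricci tensors coincide. In that case $R_{\alpha\beta}=\Rh_{\alpha\beta}$ is equivalent to the same equation for $b$.

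Finally, the set where $\Kz\neq0$, together with the interior of the set where $\Kz=0$, is open and dense. \eop

For definite fibres, case (E) reduces to the warped products of Birkhoff's theorem, listed for example in \cite{aw}. These include the Schwarzschild--(anti) de Sitter black holes. So within the family (\ref{closed}), with spacelike fibres, these black holes have no off-diagonal Einstein deformations.

For Lorentzian fibres, the metrics (\ref{wave}) belong to Kundt's class. As an example, let $g_{ij}$ have constant curvature $\lambda>0$, and take $r=1$, $F_0=\lambda v^2$ and $b$ harmonic in $x$. These are the gravitational waves in the Nariai universe \cite{ortaggio,po}. They solve both (\ref{main}) and the Einstein equations, and their canonical torsion is nonzero wherever $\partial_kb\neq0$. The zero-torsion prescription misses them. We claim no novelty for these metrics. What Theorem 5 adds is that there are no others under (E) or (S).

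\section{Conclusions and perspectives}

For \textbf{Obj1}, the mixed canonical equations were identified with Codazzi equations and reduced to the scalar equation (\ref{scalar}). No Killing vector, diagonal form or separation of variables is needed.

For \textbf{Obj2}, Theorems 2--4 describe all solutions in their respective settings, on any number of shells. For \textbf{Obj3}, we recovered the Killing formulas with one correction and showed that the new class is strictly larger.

For \textbf{Obj4}, the zero-torsion sector consists of products, and Theorem 5 gives the complete GR sector under (E) or (S). In particular, the general solutions of section \ref{s3} solve the modified equations (\ref{main}), and most of them do not solve the ordinary Einstein equations with the same source.

Three questions are not settled here. The first is the behaviour of solutions across the boundary of the zero set of $\Upsilon$, where (\ref{scalar}) is singular. The second is the case of an h-metric depending on $y$. There (\ref{D}) and the shell equations are unchanged, so our theorems still solve them, but $\Rh_{ij}$ and $\Rh_{ia}$ impose further conditions. The third is the classification of Einstein metrics outside (E) and (S), for instance those with flat fibres.

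\appendix
\section{Table for the AFCDM without Killing symmetries}

\begin{center}\small
\begin{tabular}{llll}
\hline\hline
Source $\Upsilon$ & Fibres & Free data & General solution\\ \hline
nowhere zero & Lorentzian & $\phi(x,u,v)$, $\alpha_k(x,u)$, $\beta_k(x,v)$ & (\ref{gen}), (\ref{series})\\
nowhere zero & definite, small disc & $h$, boundary values of $f_k$ & (\ref{N}), (\ref{scalar})\\
$\Lambda(x)\neq0$ & either signature & $A_k(x,u)$, $B_k(x,v)$ & (\ref{closed})\\
$0$ & either signature & $U_k(x,y)$, $c_k(x)$ & Theorem 3(b)\\
$\pm\rho(x,u)^{-2}$ & Lorentzian & $A_k(x,u)$, $B_k(x,v)$ & Theorem 3(c)\\
negative & closed, genus $\ge2$ & conformal structures & Theorem 4\\
\hline\hline
\end{tabular}
\end{center}

\end{document}
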